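\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Dynamical description of some Loewner chains]
{A short dynamical description of some Loewner chains with infinitely many slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theodosiadis and Zarvalis determined the geometry of the solution of the Loewner PDE
\[
\frac{\partial f}{\partial t}(z,t)=-f'(z,t)\sum_{n=1}^{\infty}\frac{2b_n}{z-k_n\sqrt{1-t}}
\]
for summable weights $b_n>0$ and uniformly separated real points $k_n$. We give a short
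and elementary proof of their theorem. The slits are the orbits that leave the poles of a
meromorphic vector field, and one identity shows that all orbits converge to the same zero
of the field. The geometry is then read off from the expansion of the field at that zero.
\end{abstract}

\maketitle

\section{Introduction}

Let a simple curve grow from the real line into the upper half-plane $\HH$, and let $g_t$
be the hydrodynamically normalized conformal map of its complement at time $t$ onto $\HH$.
In the capacity parameterization these maps obey the \emph{chordal Loewner equation}
$\partial_tg_t=2/(g_t-\lambda(t))$, where the real function $\lambda$ is the
\emph{driving function}; see \cite[Chapter 4]{Law}. When several curves grow at once, the
right-hand side becomes a weighted sum of such terms. A version for infinitely many curves
is given in \cite{TT}.

The driving function $k\sqrt{1-t}$ was treated by Kager, Nienhuis and Kadanoff \cite{KNK}
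and by Lind, Marshall and Rohde \cite{LMR}. Depending on $k$, the slit ends in a spiral or
returns to $\RR$, either tangentially or at a positive angle. Theodosiadis \cite{T}
considered finitely many driving functions of this form and found a fourth behaviour, in
which all slits return orthogonally. Theodosiadis and Zarvalis \cite{TZ} obtained the same
four behaviours for infinitely many slits. The purpose of this article is to prove their
theorem in a simpler way.

Throughout, $(b_n)_{n\ge1}$ are positive numbers and $(k_n)_{n\ge1}$ are real numbers with
\begin{equation}\label{hyp}
M:=\sum_{n=1}^{\infty}4b_n<\infty,\qquad d:=\inf_{n\ne m}|k_n-k_m|>0.
\end{equation}
This is the hypothesis of \cite{TZ}, where it is phrased in terms of the intervals
complementary to $K:=\{k_n:n\ge1\}$. The inverse maps $f(\cdot,t)=g_t^{-1}$ are governed by
\begin{equation}\label{PDE}
\frac{\partial f}{\partial t}(z,t)=-f'(z,t)\sum_{n=1}^{\infty}\frac{2b_n}{z-k_n\sqrt{1-t}},
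\qquad f(z,0)=z,
\end{equation}
in $\HH\times[0,1)$. Solutions are understood to be continuous, holomorphic in $z$ and
differentiable in $t$; by Cauchy's formula and \eqref{PDE} they are then of class $C^1$.
Their geometry is decided by the meromorphic function
\[
P(z):=z+\sum_{n=1}^{\infty}\frac{4b_n}{z-k_n},
\]
denoted by $P_{\HH}$ in \cite{TZ}, and in fact by just one of its roots.

\begin{proposition}\label{roots}
There is exactly one root $\tau$ of $P$ such that either $\tau\in\HH$, or $\tau\in\RR$ and
$P'(\tau)\ge0$. With $\mu:=P'(\tau)$, exactly one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $\tau\in\HH$ and $\re\mu>0$;
\item[\textup{(2)}] $\tau\in\RR$ and $\mu>0$;
\item[\textup{(3)}] $\tau\in\RR$ is \textup{(a)} a double root or \textup{(b)} a triple root.
\end{enumerate}
Any multiple root of $P$ equals $\tau$. If a component of $\RR\setminus K$ contains three
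distinct roots, or an unbounded component contains two, then \textup{(2)} holds.
\end{proposition}

Thus the cases of \cite[Theorem 3]{TZ} (a root in $\HH$, three distinct roots in one
interval, a multiple root) fall under (1), (2) and (3) respectively, and that theorem is
contained in the following one.

\begin{thm}\label{main}
Assume \eqref{hyp}. Then \eqref{PDE} has exactly one solution $f$. There is a univalent
function $h$ on $\HH$, with a finite limit $h(k_n)$ at every $k_n$, such that the following
holds in the respective cases of Proposition \ref{roots}.
\begin{enumerate}
\item[\textup{(1)}] Write $\mu/2=\alpha e^{-i\psi}$ with $\alpha>0$ and $|\psi|<\pi/2$. Then
\[
f(z,t)=h^{-1}\Big((1-t)^{\alpha e^{-i\psi}}h\big((1-t)^{-1/2}z\big)\Big),
\]
and $h(\HH)$ is the plane slit along logarithmic spirals of angle $-\psi$, one from each
$h(k_n)$ to $\infty$.
\item[\textup{(2)}] With $\alpha=-\mu/2$,
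\[
f(z,t)=h^{-1}\Big((1-t)^{\alpha}h\big((1-t)^{-1/2}z\big)\Big),
\]
and $h$ is a Schwarz--Christoffel map onto $\HH$ slit along the segments $(0,h(k_n)]$.
\item[\textup{(3)}] We have
\[
f(z,t)=h^{-1}\Big(\tfrac12\log(1-t)+h\big((1-t)^{-1/2}z\big)\Big),
\]
and $h(\HH)$ is \textup{(a)} a horizontal half-plane or \textup{(b)} the whole plane, slit
along the half-lines $h(k_n)+[0,\infty)$.
\end{enumerate}
In every case these slits are pairwise disjoint. The boundary values
$\gamma_n(t):=f(k_n\sqrt{1-t},t)$ exist and trace disjoint, simple, smooth curves, with
$\gamma_n(0)=k_n$ and $\gamma_n((0,1))\subset\HH$. As $t\to1^-$ all of them converge to
$\tau$. They spiral about $\tau$ in case \textup{(1)}, and they meet $\RR$ non-tangentially
in case \textup{(2)}, tangentially in case \textup{(3a)} and orthogonally in case
\textup{(3b)}.
\end{thm}

The proof in \cite{TZ} locates all roots of $P$, expands $1/P$ in partial fractions by
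contour integration, and sums the residues. It then follows the resulting infinite products
and series along $\RR$ and at infinity, case by case, and finds the angles by three
arguments with harmonic measure and prime ends. We replace these steps by two facts about
the equation $\dot w=-P(w)$: every orbit converges to $\tau$, and the only orbits with a
finite past are those issuing from the poles, one from each. A single lemma
(Lemma \ref{slits}) then gives $h(\HH)$ in all four cases from the behaviour of $h$ near
$\tau$, and the angles come from the leading term of $P$ there.

Several ingredients are borrowed. The rescaling that makes the equation autonomous goes back
to \cite{KNK}. Up to normalization, the maps $h$ are those of \cite{T,TZ}, and the change of
variable that proves univalence in Lemma \ref{primitive} is used in \cite{TZ}. The connection
with semigroups of holomorphic maps was pointed out in \cite{T}. In that language
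\cite{BP,BCD}, $\tau$ is the Denjoy--Wolff point and $h$ is the Koenigs function. Our
construction of $\tau$ imitates Wolff's, Lemma \ref{attract} is an explicit infinitesimal
form of the Schwarz--Wolff lemma, and spreading injectivity from $\tau$ along the flow is the
classical argument for Koenigs functions. The relation between poles of a generator and tips
of slits is studied in \cite{BCD2}, and Loewner traces appear as flow lines of rational
vector fields in \cite{ABKM}. No result of these works is assumed below.

Section 2 lists the textbook facts that we use. Section 3 studies the orbits and proves
Proposition \ref{roots}, and Section 4 proves Theorem \ref{main}.

\section{Basic tools and preliminaries}

\subsection{Conformal mappings}
A \emph{logarithmic spiral of angle} $\vartheta\in(-\pi/2,\pi/2)$ is a curve
$r\mapsto\xi\exp(e^{i\vartheta}r)$, $r\in\RR$, with $\xi\ne0$. As in \cite{TZ}, rays count
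as spirals of angle $0$. We write $a\sim b$ for $a/b\to1$. We need three standard facts.
\begin{enumerate}
\item[(F1)] Let $F$ be holomorphic near $a\in\RR$ and real on $\RR$, with $F(a)=0$ and
$F'(a)>0$. Then $F$ maps some neighbourhood $N$ of $a$ conformally onto a disc centred at
$0$, and $N\cap\HH$ onto the upper half of this disc.
\item[(F2)] (Noshiro--Warschawski.) If $F$ is holomorphic in $\HH$ and $\im F'>0$, then $F$
is univalent. Indeed, $(F(b)-F(a))/(b-a)$ is the mean of $F'$ over $[a,b]$.
\item[(F3)] (Poisson--Schwarz formula.) If $F$ is holomorphic in $\HH$ and $\im F$ is
bounded, with boundary values $\theta$ almost everywhere, then
\[
F(z)-F(i)=\frac1\pi\int_{\RR}\theta(x)\Big(\frac1{x-z}-\frac1{x-i}\Big)dx .
\]
\end{enumerate}

\subsection{Differential equations and fixed points}
A holomorphic vector field on a plane domain has a unique maximal solution for each initial
value. It is analytic in time and holomorphic in the initial value, and it leaves every
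compact subset of the domain as time approaches a finite endpoint of its interval of
definition. We also use Brouwer's theorem: a continuous self-map of a non-empty compact
convex set in the plane has a fixed point.

\section{Properties of the auxiliary function}

The function $S(z):=\sum_n4b_n/|z-k_n|^2$ is continuous on $\CC\setminus K$. For
$z\in\CC\setminus K$ and $x\in\RR\setminus K$ we have
\begin{equation}\label{basic}
\im P(z)=(1-S(z))\im z,\qquad P'(x)=1-S(x),\qquad |P(z)-z|^2\le MS(z),
\end{equation}
the last by the Cauchy--Schwarz inequality.

\begin{define}
An \emph{orbit} is a maximal solution $w=w(s)$ in $\CC\setminus K$ of
\begin{equation}\label{ODE}
\dot w=-P(w)
\end{equation}
that passes through a point of $\HH$.
\end{define}

\begin{lemma}\label{orbits}
Every orbit stays in $\HH$ and is defined on an interval $(\sigma,\infty)$. If
$\sigma>-\infty$, then it converges to a point of $K$ as $s\to\sigma^+$.
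\end{lemma}

\begin{proof}
Write $w=x+iy$. By \eqref{basic}, $\dot y=(S(w)-1)y$. Hence $y>0$ and $e^sy$ increases.
Since $S(w)\le M/y^2$, we also have $|\frac{d}{ds}y^2|\le2y^2+2M$, so $y$ is bounded on
bounded time intervals.

The same is true of $x$. Indeed, for $j\in\mathbb Z$ the interval $(jd,(j+1)d)$ contains at
most one pole, so it contains an interval of length $d/6$ at distance at least $d/6$ from
$K$. While $x$ lies in the latter, $|\dot x|\le(|j|+1)d+6M/d$. Crossing it therefore takes
time at least $c/(|j|+1)$, with $c>0$ independent of $j$, and the harmonic series diverges.

So at a finite endpoint of its interval of definition, $w$ stays bounded and leaves every
compact subset of $\CC\setminus K$. As $K$ is discrete, $w$ converges to a point of $K$.
This cannot happen at the right endpoint, because $e^sy$ increases.
\end{proof}

For $z\in\HH$ and $s\ge0$ we may thus put $\phi_s(z):=w(s)$, where $w$ is the orbit with
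$w(0)=z$. The maps $\phi_s:\HH\to\HH$ are holomorphic and injective, and
$\phi_{s+r}=\phi_s\circ\phi_r$.

\begin{lemma}\label{poles}
For each $n$ there is exactly one orbit $\Gamma_n:(0,\infty)\to\HH$ with
$\Gamma_n(0^+)=k_n$, and
\begin{equation}\label{tip}
\lim_{\HH\ni z\to k_n}\phi_s(z)=\Gamma_n(s),\qquad s>0.
\end{equation}
The curves $\Gamma_n$ are simple and pairwise disjoint. As functions of
$\sqrt s\in[0,\infty)$ they are real-analytic, with non-vanishing derivative.
\end{lemma}

\begin{proof}
Near $k_n$ we can write
\[
\int_{k_n}^z\frac{du}{P(u)}=\frac{(z-k_n)^2}{8b_n}+\cdots=\chi(z)^2,
\]
with $\chi$ as in (F1). In this coordinate \eqref{ODE} reads $\frac d{ds}\chi(w)^2=-1$. Its
solutions in $\HH$ near $k_n$ are therefore $w(s)=\chi^{-1}(\sqrt{c-s})$, with $c$ constant
and the square root taken in $\HH$. The condition $w(0^+)=k_n$ means $c=0$. This gives
existence and uniqueness, with $\Gamma_n(s)=\chi^{-1}(i\sqrt s)$ for small $s$. The choice
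$c=\chi(z)^2$ gives \eqref{tip} for small $s$, and $\phi_{r+s}=\phi_r\circ\phi_s$ extends it
to all $s$.

The point $\Gamma_n(s)$ determines $s$ and $n$, since the solution run backwards from it
reaches $k_n$ after time exactly $s$. So the curves are simple and disjoint. The last
assertion follows at $s=0$ from the formula for $\Gamma_n$, and for $s>0$ from \eqref{ODE},
as a non-constant orbit contains no root of $P$.
\end{proof}

\begin{lemma}\label{attract}
Suppose that $\tau\in\HH\cup\RR$ is a root of $P$ with $S(\tau)\le1$, and put
$V(z):=|z-\tau|^2/\im z$. Along every orbit $w\not\equiv\tau$,
\begin{equation}\label{lyap}
\frac d{ds}\log V(w)=S(\tau)-1-\sum_{n=1}^\infty4b_n
\Big|\frac1{w-k_n}-\frac1{\bar\tau-k_n}\Big|^2<0 .
\end{equation}
Every orbit converges to $\tau$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Since $P(\tau)=0$,
\[
\frac d{ds}\log|w-\tau|^2=-2\re\frac{P(w)-P(\tau)}{w-\tau}
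=-2+2\re\sum_{n=1}^\infty\frac{4b_n}{(w-k_n)(\tau-k_n)} .
\]
Subtracting $\frac d{ds}\log\im w=S(w)-1$ and completing the square gives \eqref{lyap}. The
inequality is strict because $w\ne\bar\tau$.

Thus $V(w(s))$ decreases to a limit $v$, and $w$ eventually stays in the closed disc
$\{|z-\tau|^2\le(v+1)\im z\}\subset\HH\cup\{\tau\}$. If $w(s_j)\to p\ne\tau$ for some
$s_j\to\infty$, then $p\in\HH$ and $V(\phi_1(p))=\lim V(w(s_j+1))=v=V(p)$. This contradicts
\eqref{lyap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{roots}]
By \eqref{basic}, the roots described in the first sentence of the proposition are exactly
the roots in $\HH\cup\RR$ with $S\le1$. There is at most one, since it attracts every orbit.

To find one, let $\varepsilon>0$. The map $z\mapsto z-P(z)+i\varepsilon$ sends the half-disc
$\{\im z\ge\varepsilon,\ |z-i\varepsilon|\le M/\varepsilon\}$ into itself, so it has a fixed
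point $z_\varepsilon$. Then $P(z_\varepsilon)=i\varepsilon$, and \eqref{basic} gives first
$S(z_\varepsilon)<1$ and then $|z_\varepsilon-i\varepsilon|^2\le M$. Let $\tau$ be a limit
point of $z_\varepsilon$ as $\varepsilon\to0$. It is not a pole, because $S\to\infty$ at the
poles. By continuity, $P(\tau)=0$ and $S(\tau)\le1$.

If $\tau\in\HH$, then $\re\mu=1-\re\sum_n4b_n(\tau-k_n)^{-2}>1-S(\tau)=0$. So non-real roots
are simple, and a multiple root is real with $P'=0$, hence equal to $\tau$. Finally,
$P'''(x)=-\sum_n24b_n(x-k_n)^{-4}<0$ on $\RR\setminus K$, so by Rolle's theorem each component
contains at most three roots, counted with multiplicity. In particular $\tau$ is at most
triple. If a component contains three distinct roots, they are simple and the signs of $P'$
at them alternate, so (2) holds. The same argument applies to two roots in an unbounded
component, where $P''$ has constant sign.
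\end{proof}

\section{The chordal Loewner flow}

From now on $\tau$ and $\mu$ are as in Proposition \ref{roots}, and the two time variables
are related by
\[
s=-\tfrac12\log(1-t),\qquad\text{that is,}\qquad e^{-s}=\sqrt{1-t}.
\]

\begin{proposition}\label{solution}
The only solution of \eqref{PDE} is $f(z,t)=\phi_s(e^sz)$. Moreover,
$\gamma_n(t)=\Gamma_n(s)$ for $0<t<1$.
\end{proposition}

\begin{proof}
In terms of $F(v,s):=f(e^{-s}v,1-e^{-2s})$, problem \eqref{PDE} becomes
\[
\partial_sF=-P(v)\,\partial_vF,\qquad F(v,0)=v .
\]
Differentiating $\phi_{s+r}=\phi_s\circ\phi_r$ at $r=0$ shows that $\phi_s(v)$ is a solution.
For any solution $F$, the function $r\mapsto F(\phi_{s-r}(v),r)$ has zero derivative on
$[0,s]$, whence $F(v,s)=\phi_s(v)$. The last claim is \eqref{tip}.
\end{proof}

In view of Lemmas \ref{poles} and \ref{attract}, it remains to construct $h$, to find its
image, and to see how $\Gamma_n$ approaches $\tau$. The next lemma makes these questions local.

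\begin{lemma}\label{slits}
Let $(T_s)_{s\in\RR}$ be the group $T_s\xi=\xi-s$, or the group $T_s\xi=e^{cs}\xi$ for some
$c\in\CC$. Let $h$ be holomorphic in $\HH$, with $h\circ\phi_s=T_s\circ h$ for $s\ge0$, and
injective on $N\cap\HH$ for some neighbourhood $N$ of $\tau$. Then $h$ is univalent in $\HH$,
it has a finite limit $h(k_n)$ at each $k_n$, and
\begin{equation}\label{conj}
f(z,t)=h^{-1}\big(T_sh(e^sz)\big),\qquad h(\Gamma_n(s))=T_sh(k_n).
\end{equation}
The sets $L_n:=\{T_sh(k_n):s\le0\}$ are pairwise disjoint subsets of
$U:=\bigcup_{s\in\RR}T_sh(N\cap\HH)$, and
\[
h(\HH)=U\setminus\bigcup_{n\ge1}L_n .
\]
\end{lemma}

\begin{proof}
We have $h=T_{-s}\circ h\circ\phi_s$. For large $s$, the injective map $\phi_s$ takes any two
given points into $N$, by Lemma \ref{attract}. Hence $h$ is univalent and $h(\HH)\subset U$.
The same identity and \eqref{tip} show that $h$ has the limit $T_{-s}h(\Gamma_n(s))$ at $k_n$.
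Together with Proposition \ref{solution}, this proves \eqref{conj}.

The set $U$ is partitioned into the sets $\ell=\{T_sh(z):s\in\RR\}$ with $z\in\HH$. Fix one,
and let $w:(\sigma,\infty)\to\HH$ be the orbit with $w(0)=z$. For $s>\sigma$ we have
$T_sh(z)=h(w(s))$. Conversely, if $T_sh(z)=h(z')$ with $s<0$, then $\phi_{-s}(z')=z$ by
univalence, and so $s>\sigma$. Thus
\[
T_sh(z)\in h(\HH)\iff s>\sigma .
\]
If $\sigma=-\infty$, then $\ell\subset h(\HH)$. Otherwise $w(s)=\Gamma_n(s-\sigma)$ for some
$n$, by Lemmas \ref{orbits} and \ref{poles}, and then $\ell\setminus h(\HH)=L_n$. Every $n$
occurs, as we may take $z=\Gamma_n(1)$. Different $n$ belong to different $\ell$, because
$h^{-1}(\ell)=\Gamma_n((0,\infty))$.
\end{proof}

When $\tau$ is real, $P$ has no root in $\HH$, and we build $h$ from a primitive of $1/P$.
We use the coordinate $\zeta:=1/(\tau-z)$, which maps $\HH$ onto $\HH$ and $\tau$ to $\infty$.

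\begin{lemma}\label{primitive}
Let $\tau\in\RR$ and let $\Phi$ be a primitive of $1/P$ in $\HH$. Then
$\Phi\circ\phi_s=\Phi-s$, $\im(d\Phi/d\zeta)>0$, and $\Phi$ is univalent. For a suitable
constant of integration,
\begin{equation}\label{laurent}
\Phi(z)=A\zeta^2+B\zeta-C\log\zeta+R(z)\qquad\text{near }\tau,
\end{equation}
where $0<\arg\zeta<\pi$, the numbers $A,B,C$ are real, and $R$ is holomorphic at $\tau$ and
real on $\RR$, with $R(\tau)=0$. In case \textup{(2)}, $A=B=0$ and $C=1/\mu$. In case
\textup{(3a)}, $A=0$ and $B=2/P''(\tau)\ne0$. In case \textup{(3b)}, $A=-3/P'''(\tau)>0$.
\end{lemma}

\begin{proof}
Along an orbit, $\frac d{ds}\Phi(w)=-1$. Also $\im\zeta=1/V$, so $\im\dot\zeta>0$ by
\eqref{lyap}. Hence $d\Phi/d\zeta=-1/\dot\zeta$ lies in $\HH$, and (F2) applies. Formula
\eqref{laurent} is the termwise integral of the Laurent series of $1/P$ at $\tau$, whose
coefficients are real.
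\end{proof}

\subsection{Spirals}
In case (1), $\tau$ is the only root of $P$ in $\HH$, and it is simple. Therefore
\[
h(z):=(z-\tau)\exp\int_\tau^z\Big(\frac{\mu}{P(u)}-\frac1{u-\tau}\Big)du
\]
is holomorphic in $\HH$, with $h(\tau)=0$ and $h'(\tau)=1$. From $Ph'=\mu h$ we get
$h\circ\phi_s=e^{-\mu s}h$. So Lemma \ref{slits} applies with
$T_s\xi=e^{-\mu s}\xi=(1-t)^{\mu/2}\xi$. Since $h(N)$ is a neighbourhood of $0$ and
$\re\mu>0$, we have $U=\CC$. As $0\in h(\HH)$, we have $h(k_n)\ne0$, and
$L_n=\{e^{\mu r}h(k_n):r\ge0\}$ runs from $h(k_n)$ to $\infty$ along a logarithmic spiral of
angle $\arg\mu=-\psi$. By \eqref{conj}, $\Gamma_n$ is the image under $h^{-1}$ of the rest of
this spiral, and
\[
\Gamma_n(s)-\tau\sim h(k_n)e^{-\mu s},\qquad s\to\infty .
\]
Thus $\Gamma_n$ spirals about $\tau$. It winds infinitely often, except in the degenerate
case $\psi=0$, in which the spirals are rays.

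\subsection{Non-tangential intersections}
In case (2) put $h:=e^{-\mu\Phi}$, so that $h\circ\phi_s=e^{\mu s}h$. By \eqref{laurent},
\[
-1/h(z)=(z-\tau)e^{\mu R(z)}\qquad\text{near }\tau .
\]
By (F1), $h$ maps $N\cap\HH$ injectively onto $\{\xi\in\HH:|\xi|>r\}$ for some neighbourhood
$N$ of $\tau$ and some $r>0$. So Lemma \ref{slits} applies with
$T_s\xi=e^{\mu s}\xi=(1-t)^{-\mu/2}\xi$, and here $U=\HH$ and $L_n=(0,h(k_n)]\subset\HH$. By
\eqref{conj}, $\Gamma_n(s)-\tau\sim-e^{-\mu s}/h(k_n)$, and hence
\[
\arg(\Gamma_n(s)-\tau)\longrightarrow\pi-\arg h(k_n)\in(0,\pi).
\]
The approach is therefore non-tangential.

We now verify the Schwarz--Christoffel formula for $h$. By Proposition \ref{roots}, the roots
$\lambda\ne\tau$ of $P$ are real, and $a_\lambda:=-\mu/P'(\lambda)>0$. The function
$G:=(z-\tau)^2h'=-\mu h\,d\Phi/d\zeta$ has a bounded argument, because $h$ and $d\Phi/d\zeta$
take values in $\HH$. Its logarithmic derivative
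\[
\frac{G'}{G}=\frac2{z-\tau}-\frac{\mu+P'}{P}
\]
is meromorphic in $\CC$, real on $\RR$ and regular at $\tau$. Its poles are simple, with
residue $1$ at each $k_n$ and $a_\lambda-1$ at each $\lambda$. So on $\RR$ the argument of
$G$ is a bounded step function, which jumps by $-\pi$ times the residue at each of these
points. Apply (F3) to $\log G$ and integrate by parts over $(-r,r)$. The kernel has the
primitive $\log\frac{z-x}{i-x}$, which tends to $0$ as $x\to\pm\infty$, so the boundary terms
vanish in the limit. We obtain
\[
h'(z)=\frac{G(i)}{(z-\tau)^2}\,\lim_{r\to\infty}\;\prod_{|k_n|<r}\frac{z-k_n}{i-k_n}
\prod_{|\lambda|<r}\Big(\frac{z-\lambda}{i-\lambda}\Big)^{a_\lambda-1}.
\]
This is the Schwarz--Christoffel formula with angle $2\pi$ at each tip $h(k_n)$, angles
$\pi a_\lambda$ at the origin, and $h(\tau)=\infty$.

\subsection{Tangential intersections}
In both cases (3a) and (3b) put $h:=\Phi$, and let $N$ be a small disc centred at $\tau$, so
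that $N\cap\HH$ corresponds to $\{\zeta\in\HH:|\zeta|>r\}$. By Lemma \ref{primitive}, we may
apply Lemma \ref{slits} with $T_s\xi=\xi-s=\xi+\frac12\log(1-t)$. Here
$L_n=h(k_n)+[0,\infty)$ and $U=\RR+iJ$, where $J$ is the open interval $\im h(N\cap\HH)$.

In case (3a), \eqref{laurent} gives $\im h=B\im\zeta+O(1)$ on $N\cap\HH$. So $J$ is bounded on
exactly one side, and $U$ is a horizontal half-plane. Along $\Gamma_n$ we have
$\zeta\to\infty$, so $B\zeta\sim h=h(k_n)-s$, that is,
\[
\Gamma_n(s)-\tau\sim B/s .
\]
Hence all the curves reach $\tau$ tangentially, at angle $0$ if $P''(\tau)>0$ and at angle
$\pi$ if $P''(\tau)<0$.

\subsection{Orthogonal intersections}
In case (3b), \eqref{laurent} gives $h\sim A\zeta^2$ as $\zeta\to\infty$, with $A>0$. Thus
$\im h$ tends to $+\infty$ along $\arg\zeta=\pi/4$ and to $-\infty$ along $\arg\zeta=3\pi/4$.
So $J=\RR$ and $U=\CC$. Along $\Gamma_n$ we have $A\zeta^2\sim-s$ and $\zeta\in\HH$, whence
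$\zeta\sim i\sqrt{s/A}$ and
\[
\Gamma_n(s)-\tau\sim i\sqrt{A/s}.
\]
All the curves therefore reach $\tau$ orthogonally. This completes the proof of
Theorem \ref{main}.\qed

\end{document}
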